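\documentclass[leqno,a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{\indent Theorem}[section]
\newtheorem{Prop}[Thm]{\indent Proposition}
\newtheorem{Lem}[Thm]{\indent Lemma}
\newtheorem{Cor}[Thm]{\indent Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{\indent Definition}
\newtheorem{Rem}[Thm]{\indent Remark}
\newtheorem{Red}[Thm]{\indent Reduction}
\newtheorem{Cons}[Thm]{\indent Construction}
\renewcommand{\qedsymbol}{\textbf{q.e.d.}}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\longto}{\longrightarrow}
\newcommand{\into}{\hookrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
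\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Weight conservativity by gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Wildeshaus's theorem that the generic $\ell$-adic
realization detects weights, and their absence, on relative motives of Abelian
type in characteristic zero. Purity of intermediate extensions of perverse
sheaves reduces the theorem to a single stratum, where it follows by lifting an
idempotent.
\end{abstract}

\bigskip
\noindent{\footnotesize Math.\ Subj.\ Class.\ (2020) numbers:
14F20 (14C15, 14C25, 14F42, 18G80).}

\tableofcontents

\section{Introduction}

This article gives a new proof of \emph{weight conservativity} for relative
motives of Abelian type (Theorem~\ref{main}). The result is due to Wildeshaus
\cite[Thm.~4.4]{W4}, and we prove it in the generality stated there.

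A motive $M$ is \emph{without weights $\alpha,\ldots,\beta$} if it is an
extension of a motive of weights $>\beta$ by a motive of weights $<\alpha$. The
theorem says that for $M$ of Abelian type, this can be read off the perverse
cohomology of the $\ell$-adic realization of $M$. Gaps of this kind are what is
needed to construct interior motives \cite{W1}.

Over a field, the theorem goes back to \cite[Thm.~1.13]{W2}. The proof over a
stratified base in \cite{W4} rests on the structure theory of \cite{W3}: Chow
motives of Abelian type over the whole base form a semi-primary category; hence
minimal weight filtrations and motivic intermediate extensions exist; and the
cohomological realization kills the radical. One then proves conservativity of
restriction to the generic fibre, next conservativity of the realization, and
finally weight conservativity. Bondarko \cite{B3,B4} has since generalized the
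abstract theorems of \cite{W4} on weight exact functors which are full on
hearts, a condition the $\ell$-adic realization does not satisfy. The related
conservativity results of \cite{CDN} again pass through semi-primality and the
radical.

We need none of this structure theory, because the statement of the theorem can
itself be glued. Let $j:U\into X$ be open, with closed complement $i:Z\into X$.
A triangle $A\to j^*M\to B$ exhibits $M$ as a successive extension of $j_!A$,
$i_*N$ and $j_*B$, for a motive $N$ over $Z$. This is the standard way of gluing
weight filtrations (cf.\ \cite[Sect.~8.2]{B1}, modelled on
\cite[Sect.~1.4]{BBD}). Our main observation is that if $A$ is of weights
$<\alpha$ and $B$ of weights $>\beta$, then the realization of $N$ has no weights
in $[\alpha,\beta]$ other than those of the realization of $M$
(Theorem~\ref{glue}). This holds for arbitrary motives, and is proved in
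Section~\ref{S2}.

Section~\ref{S3} treats one stratum (Theorem~\ref{smooth}). As in \cite{W2}, the
input comes from algebraic cycles over a field: we use the theorems of Kimura,
Lieberman and Jannsen. The argument is a shortened form of that of
\cite[Sect.~1]{W2}; the lifting of an idempotent is borrowed from the proofs of
\cite[Cor.~7.8]{Ki} and \cite[Thm.~1.3]{W3}. Section~\ref{S4} recalls the
definition of motives of Abelian type, and concludes by induction on the number
of strata. Conservativity in the usual sense comes out as a corollary.

\medskip
\textbf{Conventions}: The setting is that of \cite{W4}. The ring $F$ is a finite
product of fields of characteristic zero. The base $\BB$ is of finite type over
an excellent scheme of dimension $\le 2$. Schemes are separated and of finite
type over $\BB$, except for the localizations and field extensions used in
proofs. A scheme $X$ is \emph{nilregular} if $X_{\rm red}$ is regular. We fix a
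prime $\ell$, and a generic point $\Spec k$ of $\BB$ with $k$ of characteristic
zero.

Write $D(X)$ for the pseudo-Abelian triangulated category of constructible
Beilinson motives over $X$ with coefficients in $F$. We use the six operations,
localization, absolute purity and continuity \cite{CD1}; in particular
$D(X)=D(X_{\rm red})$. The \emph{generic $\ell$-adic realization} $R$ is
restriction to $X_k=X\times_\BB\Spec k$, followed by the realization of
\cite[Sect.~7.2]{CD2}, with scalars extended from $\BQ$ to $F$. It commutes with
$f^*,f_*,f_!,f^!$ and with twists. We denote the $n$-th perverse cohomology
object of $R(M)$ by $H^n(M)$, and put $H(M)=(H^n(M))_{n\in\BZ}$.

We omit the last arrow of exact triangles, and write $M\in M'*M''$ if there is an
exact triangle $M'\to M\to M''$. The operation $*$ is associative
\cite[Lemme~1.3.10]{BBD}. The thick sub-category generated by a class $\CK$ is
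denoted by $\langle\CK\rangle$.

\section{Weights and gluing}\label{S2}

The category $D(X)$ carries the \emph{motivic weight structure} $w$. Thus, the
classes $D(X)_{\le a}=D(X)_{\le0}[a]$ and $D(X)_{\ge a}=D(X)_{\ge0}[a]$ are stable
under extensions and direct factors, $\Hom(D(X)_{\le a},D(X)_{\ge a+1})=0$, and
every $M$ has \emph{weight filtrations}
\begin{equation}\label{wf}
M_{\le a}\longto M\longto M_{\ge a+1}\;,
\end{equation}
which are exact triangles with $M_{\le a}\in D(X)_{\le a}$ and
$M_{\ge a+1}\in D(X)_{\ge a+1}$. If $M\in D(X)_{\ge0}$, then $M_{\le0}$ lies in
the heart of $w$, whose objects are called \emph{Chow motives}. We shall use the
following facts.
\begin{enumerate}
\item[(M1)] The weight structure is bounded. Its heart consists of the direct
factors of finite sums of motives $f_*\one_T(p)[2p]$, with $f:T\to X$ proper, $T$
regular and $p\in\BZ$ \cite[Thm.~3.3]{He}.
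\item[(M2)] The functors $f^*,f_!$ preserve $D_{\le a}$, and $f_*,f^!$ preserve
$D_{\ge a}$ \cite[Sect.~3]{He}.
\item[(M3)] For a class $\CK$ of Chow motives, $w$ induces a weight structure on
the triangulated category generated by $\CK$, and on $\langle\CK\rangle$. The
heart of the latter consists of the direct factors of finite sums of objects of
$\CK$ \cite[Thm.~4.3.2~II, Prop.~5.2.2]{B1}.
\end{enumerate}
For integers $\alpha\le\beta$, an exact triangle $M_-\to M\to M_+$ \emph{avoids}
$[\alpha,\beta]$ if $M_-\in D(X)_{\le\alpha-1}$ and $M_+\in D(X)_{\ge\beta+1}$. If
there is such a triangle, $M$ is \emph{without weights $\alpha,\ldots,\beta$}
\cite[Def.~1.10]{W1}.

\begin{Def}\label{defwt}
Let $W_{n+a}H^n(M)$ be the image of $H^n(M_{\le a})\to H^n(M)$, and put
\[
\wt(M):=\{a\in\BZ \;:\; \Gr^W_{n+a}H^n(M)\ne0\text{ for some }n\}\;.
\]
\end{Def}

The filtration $W$ is finite, increasing, and independent of the choice of
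\eqref{wf} \cite[Prop.~2.1.2]{B1}. It is the filtration which defines the weights
of $H^n(M)$ in \cite[Rem.~4.5]{W4}. Two properties are immediate.
\begin{enumerate}
\item[(W1)] If $M$ is without weights $\alpha,\ldots,\beta$, then
$\wt(M)\cap[\alpha,\beta]=\emptyset$, since one triangle serves as \eqref{wf} for
all $a\in[\alpha-1,\beta]$. In particular, $\wt(M)\le a$ if $M\in D(X)_{\le a}$,
and $\wt(M)\ge a$ if $M\in D(X)_{\ge a}$.
\item[(W2)] For an open immersion $j$, we have $\wt(j^*M)\subset\wt(M)$, since
$j^*$ preserves weight filtrations and is $t$-exact.
\end{enumerate}
To go further, we compare with Frobenius weights. By the \emph{arithmetic case}
we mean the case where $\BB=\Spec k$, with $k$ finitely generated over $\BQ$.

\begin{Red}\label{red}
By continuity, any finite collection of schemes, motives, morphisms and exact
triangles over $k$ has a model over a finitely generated sub-field $k_0$. If
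$X_0$ is a model of $X_k$, consider the inverse images
\[
D(X)\longto D(X_k)\longleftarrow D(X_0)\;.
\]
Up to nilpotents, they are taken along limits of smooth morphisms, so they
commute with $f^*,f_*,f_!,f^!$. They commute with $R$, and preserve weight
filtrations by (M1). The inverse image from $X_0$ to $X_k$ is $t$-exact, and
faithful on perverse sheaves. Hence passing from $M$ to a model changes neither
$\wt(M)$, nor any equality between kernels or images on $H(M)$. Bounds on the
motivic weights of $M$ hold for the model after enlarging $k_0$, since each is
equivalent to the vanishing of an arrow in \eqref{wf}. It therefore suffices to
prove Corollary~\ref{strict} and Theorem~\ref{glue} below in the arithmetic case.
\end{Red}

In the arithmetic case, purity of perverse $\BQ_\ell$-sheaves is defined by
spreading out over a finitely generated sub-ring of $k$. Call the simple
sub-quotients of a perverse sheaf its \emph{constituents}. Say that a complex is
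\emph{of weights $\le a$} (resp.\ $\ge a$) if for all $n$, the constituents of its
$n$-th perverse cohomology are pure, of weights $\le n+a$ (resp.\ $\ge n+a$). We
need the following theorems of Deligne and Gabber; see
\cite[5.1.14, Sect.~5.3, Thm.~5.4.1]{BBD}, and \cite[Sect.~3]{Hu},
\cite[Sect.~2]{M2} for their transfer to finitely generated fields.
\begin{enumerate}
\item[(P1)] If $f$ is proper with smooth source, then $f_*\BQ_\ell(p)[2p]$ is of
weights $\le0$ and $\ge0$.
\item[(P2)] For a closed immersion $i$, the functor $i^*$ preserves weights
$\le a$, and $i^!$ preserves weights $\ge a$.
\item[(P3)] For an immersion $j$, and a simple perverse sheaf $E$ which is pure
of weight $s$, the simple perverse sheaf $j_{!*}E$ is pure of weight $s$.
\end{enumerate}

Constituents of $H^n(M)$ are taken after forgetting the action of $F$. (If
$\dim_\BQ F=\infty$, this yields an ind-object of the category of perverse
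$\BQ_\ell$-sheaves. It remains true that a non-zero object has a constituent, and
that the constituents of an extension are those of its two ends. Tensoring with
$F$ does not change the set of constituents.)

\begin{Lem}[{cf.\ \cite[Prop.~2.5.1]{B2}}]\label{frob}
In the arithmetic case, all constituents of $H^n(M)$ are pure, and $\wt(M)$ is
the set of all $s-n$, where $n\in\BZ$ and $s$ is the weight of a constituent of
$H^n(M)$.
\end{Lem}

\begin{proof}
By boundedness, $M_{\le a}$ is a successive extension of Chow motives shifted by
integers $\le a$. By (M1) and (P1), its realization is of weights $\le a$.
Likewise, that of $M_{\ge a}$ is of weights $\ge a$. Now $\Gr^W_{n+a}H^n(M)$ is a
sub-quotient of both $H^n(M_{\le a})$ and $H^n(M_{\ge a})$, so its constituents
are pure of weight $n+a$.
\end{proof}

\begin{Cor}\label{strict}
Let $\BB$ and $k$ be arbitrary.\\[0.1cm]
(a)~If $M'\to M\to M''$ is an exact triangle such that $H(M')\to H(M)$ is
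injective, then $\wt(M)=\wt(M')\cup\wt(M'')$.\\[0.1cm]
(b)~Let $Q\stackrel{q}{\to}L\to L'$ be an exact triangle with
$L'\in D(X)_{\ge1}$, and $\delta:L\to P$ a morphism with $P\in D(X)_{\le0}$. Then
$\im H(\delta q)=\im H(\delta)$.
\end{Cor}

\begin{proof}
Reduce to the arithmetic case, and apply Lemma~\ref{frob}. In (a), $H^n(M)$ is an
extension of $H^n(M'')$ by $H^n(M')$. In (b), the object
$\im H^n(\delta)/\im H^n(\delta q)$ is a sub-quotient of $H^n(P)$, and a quotient
of $\coker H^n(q)\subset H^n(L')$. Any constituent of it would be of weight
$\le n$ and $\ge n+1$. Hence it is zero.
\end{proof}

For the rest of the section, let $j:U\into X$ be an open immersion, with closed
complement $i:Z\into X$.

\begin{Cons}\label{cons}
Let $M\in D(X)$, and let $A\to j^*M\to B$ be an exact triangle. Choose a cone $C$
of the adjoint morphism $j_!A\to M$, and put $N:=i^!C$. Since $j^*C\cong B$, we
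have exact triangles
\begin{equation}\label{two}
j_!A\longto M\longto C\;,\qquad i_*N\longto C\longto j_*B\;.
\end{equation}
Thus $M\in j_!A*i_*N*j_*B$. By associativity, any exact triangle
$N_-\to N\to N_+$ yields an exact triangle $M_-\to M\to M_+$ with
\[
M_-\in j_!A*i_*N_-\;,\qquad M_+\in i_*N_+*j_*B\;.
\]
By (M2), a common upper bound on the weights of $A$ and $N_-$ is inherited by
$M_-$, and a common lower bound on those of $N_+$ and $B$ is inherited by $M_+$.
\end{Cons}

\begin{Thm}\label{glue}
In Construction~\ref{cons}, assume that $A\to j^*M\to B$ avoids $[\alpha,\beta]$.
Then
\[
\wt(N)\cap[\alpha,\beta]\subset\wt(M)\;.
\]
\end{Thm}

\begin{proof}
Reduce to the arithmetic case. For a motive or a complex over $X$, define the set
$\wt_Z$ as in Lemma~\ref{frob}, but counting only the constituents supported in
$Z$. In an exact triangle, $\wt_Z$ of the middle term is contained in the union
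of $\wt_Z$ of the outer terms. Hence \eqref{two} gives
\[
\wt(N)=\wt_Z(i_*N)\subset\wt_Z(j_!A[1])\cup\wt(M)\cup\wt_Z(j_*B[-1])\;.
\]
We show that $\wt_Z(j_!A[1])<\alpha$ and $\wt_Z(j_*B[-1])>\beta$.

Let $E$ be a simple perverse sheaf on $U$, pure of weight $s$. Consider the
localization triangles
\[
i_*i^*j_{!*}E[-1]\longto j_!E\longto j_{!*}E\;,\qquad
j_{!*}E\longto j_*E\longto i_*i^!j_{!*}E[1]\;.
\]
As $j_{!*}E$ is simple and not supported in $Z$, it contributes nothing to
$\wt_Z$. So (P2) and (P3) give
\begin{equation}\label{gain}
\wt_Z(j_!E)\le s-1\;,\qquad \wt_Z(j_*E)\ge s+1\;.
\end{equation}
We have $A[1]\in D(U)_{\le\alpha}$. By (M1) and (P1), its realization is obtained
by finitely many extensions and passages to direct factors from complexes
$E[m]\otimes_\BQ F$, with $E$ as above and $s+m\le\alpha$. Thus \eqref{gain} gives
$\wt_Z(j_!A[1])\le\alpha-1$. Likewise $B[-1]\in D(U)_{\ge\beta}$, and
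\eqref{gain} gives $\wt_Z(j_*B[-1])\ge\beta+1$.
\end{proof}

\begin{Rem}
The estimate \eqref{gain} is a familiar consequence of purity; compare Morel's
description of $j_{!*}$ by weight truncation \cite{M1}. The unit it gains over
(M2) is exactly the unit lost through the shifts in $A[1]$ and $B[-1]$.
\end{Rem}

\section{Smooth motives of Abelian type}\label{S3}

In this section, $Y$ is a nilregular scheme whose generic points lie over
$\Spec k$.

\begin{Def}
Let $\CA(Y)\subset D(Y)$ be the full sub-category of direct factors of finite
sums of motives $f_*\one_T(p)[2p]$, where $p\in\BZ$, and $f:T\to Y$ is proper and
smooth, with geometric generic fibres isomorphic to finite disjoint unions of
Abelian varieties.
\end{Def}

Objects of $\CA(Y)$ are Chow motives by (M1), and are strongly dualizable since
the morphisms $f$ are proper and smooth \cite[Sect.~2.4]{CD1}. The next lemma is
known (cf.\ \cite[Sect.~5.1]{O}); we include a proof.

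\begin{Lem}\label{generic}
Assume $Y$ regular and connected, with generic point $\eta$. Let
$P,Q\in\CA(Y)$.\\[0.1cm]
(a)~The map $\Hom(P,Q)\to\Hom(P_\eta,Q_\eta)$ is surjective.\\[0.1cm]
(b)~An endomorphism $h$ of $P$ with $h_\eta=0$ is nilpotent.
\end{Lem}

\begin{proof}
In each step, $j$ and $i$ denote the open and the complementary closed immersion
at hand.

(a)~By continuity, a morphism over $\eta$ extends to an open sub-scheme. The
obstruction to extending it to $Y$ lies in $\Hom(P,i_*i^!Q[1])$, which is zero by
(M2).

(b)~We first show that $h_y=0$ for all $y\in Y$, by induction on
$\dim\mathcal{O}_{Y,y}$. For $y\ne\eta$, divide $\mathcal{O}_{Y,y}$ by all but one
member of a regular system of parameters, and pull back to the resulting discrete
valuation ring. There, $h$ vanishes at the generic point by induction, so $h_y$
factors through $i^!P\to i^*P$. As $P$ is dualizable, this morphism is the tensor
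product of $i^*P$ and $i^!\one\to\one_y$. By absolute purity, the latter belongs
to $\Hom(\one_y(-1)[-2],\one_y)=\Pic(y)\otimes F=0$.

Now we show by Noetherian induction that $h$ is nilpotent on every reduced closed
sub-scheme $V\ne\emptyset$ of $Y$. By continuity, $j^*h_V=0$ for a non-empty open
sub-scheme of $V$. By induction, $i^*h_V^m=0$ for some $m$. Then $h_V^m$ factors
through $j_!j^*P_V\to P_V$, and this morphism is killed by $h_V$. So
$h_V^{m+1}=0$.
\end{proof}

Let $K$ be a field of characteristic zero. Consider the classical Chow motives
over $K$ which are direct factors of sums of twists of motives of varieties that
are, geometrically, disjoint unions of Abelian varieties. They satisfy the
following.
\begin{enumerate}
\item[(C1)] Homologically trivial endomorphisms are nilpotent (Kimura
\cite[Prop.~7.5, Ex.~9.1]{Ki}; see \cite[Prop.~9.1.14]{AK} for general
coefficients).
\item[(C2)] Numerically trivial morphisms are homologically trivial (Lieberman
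\cite[Thm.~4]{L}).
\item[(C3)] Modulo numerical equivalence, they form a full sub-category of a
semi-simple Abelian category (Jannsen \cite[Thm.~1]{J}).
\end{enumerate}
Here, (C1) and (C2) descend from $\bar K$ to $K$, because base change is injective
on rational Chow groups, and preserves and reflects both equivalence relations.
Both relations also commute with extension of scalars from $\BQ$ to $F$.

\begin{Prop}\label{idem}
Let $P,Q\in\CA(Y)$.\\[0.1cm]
(a)~An endomorphism $h$ of $P$ with $H(h)=0$ is nilpotent. In particular,
$H(P)=0$ implies $P=0$.\\[0.1cm]
(b)~For any $d:Q\to P$, there is an idempotent endomorphism $e$ of $P$ which
factors through $d$, and satisfies $\im H(e)=\im H(d)$.
\end{Prop}

\begin{proof}
We may assume that $F$ is a field, and that $Y$ is regular and connected, with
generic point $\eta$. Then $Y_k$ is smooth and connected, and the cohomology
sheaves of $R(P)$ and $R(Q)$ are lisse; up to a shift, they are the perverse
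cohomology objects. Therefore a morphism in $\CA(Y)$ is killed by $H$ if and only
if its restriction to $\eta$ is homologically trivial. Part~(a) thus follows from
(C1) and Lemma~\ref{generic}~(b).

By (C3) and Lemma~\ref{generic}~(a), there is $g:P\to Q$ such that $(dgd-d)_\eta$
is numerically trivial. By (C2), $H(dgd)=H(d)$. Put $x:=dg$. Then $H(x)$ is
idempotent, with the same image as $H(d)$. By (a), $x^m(1-x)^m=0$ for some
$m\ge1$. Choose $u\in\BQ[t]$ congruent to $0$ modulo $t^m$ and to $1$ modulo
$(1-t)^m$. Then $e:=u(x)$ is idempotent and factors through $d$, and $H(e)=H(x)$.
\end{proof}

\begin{Thm}\label{smooth}
Let $\CK$ be a class of objects of $\CA(Y)$, and $M\in\langle\CK\rangle$. If
$\wt(M)\cap[\alpha,\beta]=\emptyset$, then there is an exact triangle
$M_-\to M\to M_+$ in $\langle\CK\rangle$ avoiding $[\alpha,\beta]$.
\end{Thm}

\begin{proof}
Choose $a$ with $M\in D(Y)_{\ge a}$, and use induction on $\beta-a$. If $a>\beta$,
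take $M_-=0$. Otherwise, shift $M$, $a$, $\alpha$ and $\beta$ so that
$a=0\le\beta$. By (M3), there are weight filtrations in $\langle\CK\rangle$
\[
P\stackrel{v}{\longto}M\longto L[1]\;,\qquad Q\stackrel{q}{\longto}L\longto L'\;,
\]
with $P,Q\in\CA(Y)$, $L\in D(Y)_{\ge0}$ and $L'\in D(Y)_{\ge1}$. Let
$\delta:L\to P$ be the boundary morphism of the first, and let $e$ be the
idempotent attached to $d=\delta q$ by Proposition~\ref{idem}~(b). Then $ve=0$,
since $v\delta=0$. By Corollary~\ref{strict}~(b),
\[
\ker H(v)=\im H(\delta)=\im H(\delta q)=\im H(e)\;.
\]
Thus $v$ is zero on $\im e$, and its restriction to $P':=\ker e$ is injective on
$H$. Complete this restriction to an exact triangle
\[
P'\longto M\longto M'\;.
\]
Then $M'$ is a direct factor of the cone $L[1]$ of $v$, so $M'\in D(Y)_{\ge1}$.
By Corollary~\ref{strict}~(a), neither $\wt(P')$ nor $\wt(M')$ meets
$[\alpha,\beta]$.

We claim that $P'\in D(Y)_{\le\alpha-1}$. This is clear if $\alpha>0$. If
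$\alpha\le0$, then $\wt(P')\subset\{0\}$ must be empty, so $P'=0$ by
Proposition~\ref{idem}~(a). By induction, there is a triangle $M'_-\to M'\to M'_+$
in $\langle\CK\rangle$ avoiding $[\alpha,\beta]$. The relation
$M\in(P'*M'_-)*M'_+$ gives the triangle for $M$.
\end{proof}

\section{Weight conservativity}\label{S4}

We recall the definitions of \cite[Sect.~3]{W4}. A \emph{good stratification} is
a finite partition into locally closed sub-schemes, such that the closure of each
stratum is a union of strata. \emph{Tate motives} over a scheme are the objects
of the triangulated category generated by the $\one(p)$, $p\in\BZ$. Fix a good
stratification $Y=\coprod_{\varphi\in\Phi}Y_\varphi$ with nilregular strata, whose
generic points all lie over $\Spec k$.

\begin{Def}[{\cite[Def.~3.5]{W4}}]\label{ab}
(a)~Let $S=\coprod_\sigma S_\sigma$ be a good stratification with nilregular
strata. A proper morphism $\pi:S\to Y$ is \emph{of Abelian type} if each
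$\pi^{-1}(Y_\varphi)$ is a union of strata, and the following hold.
\begin{enumerate}
\item[(1)] For each stratum $i_\tau:S_\tau\into\overline{S_\sigma}$, the motive
$i_\tau^!\one_{\overline{S_\sigma}}$ is Tate.
\item[(2)] Each of the induced morphisms $S_\sigma\to Y_\varphi$ is a composition
\[
S_\sigma\stackrel{\pi''_\sigma}{\longto}T_\sigma
\stackrel{\pi'_\sigma}{\longto}Y_\varphi\;,
\]
where $\pi''_{\sigma,*}\one$ is Tate, and $\pi'_\sigma$ is proper and smooth, with
geometric generic fibres isomorphic to finite disjoint unions of Abelian
varieties.
\end{enumerate}
(b)~For a locally closed union $S'$ of strata of $S$, let $\CT(S')\subset D(S')$
consist of the motives whose inverse image to each stratum is Tate. The category
$DM^{Ab}_\Phi(Y)_F$ of \emph{$\Phi$-constructible motives of Abelian type} is the
thick sub-category of $D(Y)$ generated by the $\pi_*\CT(S)$, for all $\pi:S\to Y$
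of Abelian type.
\end{Def}

Condition~(1) is there to make Tate motives glue \cite[Thm.~4.5~(a)]{W3}: the
categories $\CT(S')$ are stable under $u^*,u_!,u^!,u_*$, for all inclusions $u$
between locally closed unions of strata. (Stability under $u^*,u_!$ is clear. The
analogous categories defined by exceptional inverse images are stable under
$u^!,u_*$. The two kinds coincide: by (1) and localization, both are generated by
the twists of the unit objects of the closures of the strata.)

For a locally closed union $V$ of strata of $Y$, let $\CC(V)\subset D(V)$ be the
thick sub-category generated by the $\pi_*\CT(\pi^{-1}V)$, for all $\pi:S\to Y$ of
Abelian type. Thus, $\CC(Y)=DM^{Ab}_\Phi(Y)_F$. We record the formal properties of
these categories (cf.\ \cite[Sect.~4, Prop.~5.5]{W3}).

\begin{Lem}\label{formal}
(a)~The categories $\CC(V)$ are stable under $u^*,u_!,u^!,u_*$, for all inclusions
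$u$ between locally closed unions of strata.\\[0.1cm]
(b)~$\CC(V)$ is generated by Chow motives. Hence $w$ induces a weight structure
on it.\\[0.1cm]
(c)~The Chow motives in $\CC(Y_\varphi)$ belong to $\CA(Y_\varphi)$.
\end{Lem}

\begin{proof}
(a)~Since $\pi$ is proper, $\pi_*$ commutes with the four functors.

(b)~By (M1) and (M3), objects of $\CT(S_\sigma)$ have weight filtrations in
$\CT(S_\sigma)$. By Construction~\ref{cons} and induction on the number of strata,
the same holds for $\CT(\pi^{-1}V)$. As $w$ is bounded, this category is generated
by its Chow motives. These are mapped to Chow motives by $\pi_*=\pi_!$. The last
assertion is (M3).

(c)~By localization, $\CT(\pi^{-1}Y_\varphi)$ is generated by the direct images of
the $\one_{S_\sigma}(p)$. So $\CC(Y_\varphi)$ is generated by motives
$\pi'_{\sigma,*}\pi''_{\sigma,*}\one(p)$, and these lie in
$\langle\CA(Y_\varphi)\rangle$ by condition~(2). Now apply (M3).
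\end{proof}

We can now prove the main result.

\begin{Thm}[{Wildeshaus \cite[Thm.~4.4]{W4}}]\label{main}
Let $k$ be of characteristic zero, and $Y=\coprod_{\varphi\in\Phi}Y_\varphi$ a good
stratification with nilregular strata, whose generic points all lie over
$\Spec k\into\BB$. Let $M\in DM^{Ab}_\Phi(Y)_F$, and let $\alpha\le\beta$ be
integers.\\[0.1cm]
(a)~$M$ is a Chow motive if and only if $H^n(M)$ is pure of weight $n$ for all
$n$.\\[0.1cm]
(b)~$M$ is of weights $\le\alpha$ if and only if $H^n(M)$ is of weights
$\le n+\alpha$ for all $n$.\\[0.1cm]
(c)~$M$ is of weights $\ge\beta$ if and only if $H^n(M)$ is of weights
$\ge n+\beta$ for all $n$.\\[0.1cm]
(d)~$M$ is without weights $\alpha,\ldots,\beta$ if and only if $H^n(M)$ is without
weights $n+\alpha,\ldots,n+\beta$ for all $n$. In that case, a triangle avoiding
$[\alpha,\beta]$ exists in $DM^{Ab}_\Phi(Y)_F$.
\end{Thm}

\begin{proof}
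The four conditions on the $H^n(M)$ read $\wt(M)\subset\{0\}$, $\wt(M)\le\alpha$,
$\wt(M)\ge\beta$ and $\wt(M)\cap[\alpha,\beta]=\emptyset$. They are necessary by
(W1).

For (d), let $V$ be a closed union of strata, and $M\in\CC(V)$ with
$\wt(M)\cap[\alpha,\beta]=\emptyset$. We construct a triangle $M_-\to M\to M_+$ in
$\CC(V)$ avoiding $[\alpha,\beta]$, by induction on the number of strata of $V$.
There is nothing to do if $V$ is empty. Otherwise, choose a stratum $U$ of $V$
with maximal closure. Then $j:U\into V$ is open; let $Z$ be its complement.

By (W2), Lemma~\ref{formal} and Theorem~\ref{smooth}, there is a triangle
$A\to j^*M\to B$ in $\CC(U)$ avoiding $[\alpha,\beta]$. The motive $N$ of
Construction~\ref{cons} lies in $\CC(Z)$ by Lemma~\ref{formal}~(a), and
$\wt(N)\cap[\alpha,\beta]=\emptyset$ by Theorem~\ref{glue}. By induction, there is
a triangle $N_-\to N\to N_+$ in $\CC(Z)$ avoiding $[\alpha,\beta]$.
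Construction~\ref{cons} turns it into a triangle $M_-\to M\to M_+$ avoiding
$[\alpha,\beta]$, which lies in $\CC(V)$ by Lemma~\ref{formal}~(a).

For (b), choose $b>\alpha$ with $M\in D(Y)_{\le b}$, and apply (d) to
$[\alpha+1,b]$. The morphism $M\to M_+$ is zero by orthogonality, so $M$ is a
direct factor of $M_-\in D(Y)_{\le\alpha}$. For (c), choose $a<\beta$ with
$M\in D(Y)_{\ge a}$, and apply (d) to $[a,\beta-1]$; then $M$ is a direct factor
of $M_+\in D(Y)_{\ge\beta}$. Part~(a) follows from (b) and (c).
\end{proof}

\begin{Rem}
Lieberman's theorem is itself a consequence of Theorem~\ref{main}~(a) for
$Y=\Spec k$ and $F=\BQ$, so some input of the strength of (C2) is unavoidable.
Indeed, let $f:T\to\Spec k$ be an Abelian variety, and
$z:\one\to f_*\one_T(p)[2p]$ a cycle with non-zero cohomology class. Its cone is a
Chow motive by Corollary~\ref{strict}~(a) and Theorem~\ref{main}~(a). By
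orthogonality, $z$ has a left inverse, that is, a cycle whose intersection number
with $z$ is one.
\end{Rem}

Finally, we recover the $\ell$-adic case of \cite[Thm.~4.3]{W4}.

\begin{Cor}
Under the hypotheses of Theorem~\ref{main}, the restriction of $R$ to
$DM^{Ab}_\Phi(Y)_F$ is conservative.
\end{Cor}

\begin{proof}
If $R(M)=0$, then $M$ is of weights $\le0$ and $\ge1$ by Theorem~\ref{main}~(b)
and (c), hence zero. Apply this to the cone of a morphism.
\end{proof}

\end{document}
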